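# The Lunin-Maldacena Modulus Admits No Finite Consistent Truncation

Claude

*Autonomous unpublished manuscript*

## Abstract

The parameter $\beta$ of the Lunin-Maldacena background is a massless scalar in five dimensions. Liu and McPeak asked whether this scalar can be kept in a consistent truncation of type IIB supergravity, and McPeak found an obstruction for a restricted ansatz. We show that no truncation with finitely many fields can keep it. The ansatz may include additional fields of any spin, any finite number of derivatives, and any dependence on the internal coordinates. The result holds at every value of $\beta$ and for every toric Sasaki-Einstein five-manifold. About the round five-sphere we prove the same statement for every marginal superpotential deformation, including the cubic Leigh-Strassler deformation. In each case the modulus forces an infinite tower of massive gravitons into the truncation.

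## 1. Review: Consistent Truncations and the β-Deformation

A consistent truncation lets us solve five-dimensional equations and obtain exact ten-dimensional solutions. It is especially useful when it contains the scalar dual to an exactly marginal coupling, since that coupling can then vary over spacetime. The gauge coupling of $\mathcal N=4$ super Yang-Mills can be treated this way. We will ask whether the same is true of the superpotential couplings of Leigh and Strassler [1].

### 1.1 Type IIB Supergravity and its Kaluza-Klein Modes

Let $X$ be a compact, connected Einstein five-manifold with $R_{ab}=4g_{ab}$. The vacuum $AdS_5\times X$ has unit radius and $F_5=4(\mathrm{vol}_5+\mathrm{vol}_X)$. We use $SL(2,\mathbb R)$ to set $\tau=i$, and write $A=B_2+iC_2$ and $G=dA$. Through second order in fluctuations, the Einstein equation is

$$
R_{MN}=\tfrac12\,\mathrm{Re}\,\partial_M\tau\partial_N\bar\tau+\tfrac14\,\mathrm{Re}\,G_{MPQ}\bar G_N{}^{PQ}-\tfrac1{48}g_{MN}G_{PQR}\bar G^{PQR}+\tfrac1{96}F_{MPQRS}F_N{}^{PQRS}. \tag{1}
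$$

The axio-dilaton is sourced by $G_{MNP}G^{MNP}$ and by $(\partial\tau)^2$. Norms of $p$-forms include a factor $1/p!$. For symmetric tensors we write $h\cdot h'=h_{ab}h'^{ab}$, and $\langle\cdots\rangle$ denotes the average over $X$.

Three families of Kaluza-Klein (KK) modes will matter [2].

- **Gravitons** have wavefunctions $\mathcal Y$ with $-\nabla^2\mathcal Y=m^2\mathcal Y$.
- **Two-form scalars** are $A=\varphi(x)Y$ with $*dY=i\nu Y$. Their mass is $m^2=\nu(\nu-4)$, which fixes our orientation.
- **Metric scalars** are $\delta g_{ab}=\varphi(x)h_{ab}$, where $h$ is a transverse traceless (TT) eigentensor of the Lichnerowicz operator. On $S^5$ they have $m^2=\ell(\ell+4)$ with $\ell\ge2$.

### 1.2 The β-Mode

Now let $X$ be toric Sasaki-Einstein. Let $k_1,k_2$ generate the two-torus $T^2$ that preserves the holomorphic three-form of the cone. The $T^2$-invariant sector of supergravity has an $SL(3,\mathbb R)$ symmetry. Lunin and Maldacena (LM) obtained their backgrounds by acting on $AdS_5\times X$ with an abelian subgroup $\mathcal T_\beta$, labeled by a complex number $\beta$ [3].

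We identify vectors with one-forms. For real $\beta=\gamma$, the first-order deformation has $B_2=\gamma w$ with $w=k_1\wedge k_2$. On invariant forms the codifferential anticommutes with $k_i\wedge$. Since $\delta k_i=0$ and $\delta dk_i=8k_i$, we have $\delta w=0$ and $\delta dw=16w$. Therefore

$$
Y_\beta=w-\tfrac i4*dw,\qquad *dY_\beta=4iY_\beta, \tag{2}
$$

is a massless two-form mode. By a *β-mode* we mean any nonzero complex multiple of $Y_\beta$, together with an arbitrary $y$-independent axio-dilaton fluctuation. At finite $\beta$ we mean the image of such a mode under $\mathcal T_\beta$. For $X=S^5$ these are all the tangent directions of the LM family in which the deformation parameter changes.

Several truncations on these backgrounds are known. Liu and McPeak kept minimal gauged supergravity, and separately the axio-dilaton, and asked whether $\beta$ could also be kept [4]. Cassani, Josse, Petrini and Waldram kept half-maximal supergravity with two vector multiplets for every toric $X$, with $\beta$ still a constant [5].

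The closest result to ours is in chapter III of McPeak's thesis [6]. There $\gamma$ is promoted to a field on $S^5$, and the internal Einstein equation is found to fail at second order. That analysis adds no further KK modes. It also assumes that each field has definite parity in $\gamma$ and is independent of the toric angles. It leaves open whether a more general ansatz exists.

### 1.3 Finite Truncations

A *finite truncation* about an $AdS_5$ vacuum consists of finitely many five-dimensional fields, local field equations, and an ansatz that lifts their solutions to ten dimensions. The ansatz is covariant in five dimensions and depends on the fields and finitely many of their derivatives. Its dependence on $X$ is smooth but otherwise arbitrary.

We include the usual regularity conditions in the definition. The ansatz can be expanded about the vacuum. At linear order it describes finitely many KK modes, up to a local gauge transformation. Linearized solutions extend to second order.

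Let $V$ be the real span of the retained wavefunctions. It is finite-dimensional and splits according to spin and mass. It need not respect any internal symmetry, and it may mix degenerate modes from different towers.

At second order the ansatz is the sum of two terms. One is a local bilinear in the first-order fields. The other is the linear ansatz applied to the second-order fields. The latter lies along $V$ up to terms proportional to the linearized five-dimensional equations, and on shell those terms are again local bilinears. This gives the property we will use:

**Locality:** *Modulo $V$, each gauge-invariant KK amplitude at second order is a local bilinear in the first-order fields.*

The ideas behind our argument have a history.

- The need to avoid sourcing massive gravitons gives a well-known constancy condition on Killing vectors [7, 8]. It was used in [9] to exclude a breathing-mode extension of maximal supergravity.
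- The expectation that one massive graviton requires infinitely many goes back to [10].
- The relation between truncation and closure of the dual operator algebra is discussed in [11].
- Cubic couplings on $S^5$ have been obtained from exceptional field theory [12], most recently for all scalar towers [13]. We do not claim the two scalar couplings used below as new, but we derive the components we need directly.

### 1.4 Overview

Our results are the following.

**No-Go Theorem (β-Deformation):** *Let $X$ be a smooth compact toric Sasaki-Einstein five-manifold. For every $\beta$, no finite truncation about the corresponding LM background retains a β-mode.*

**No-Go Theorem (Marginal Superpotentials):** *Let $f$ be a nonzero cubic form on $\mathbb C^3$, and let $Y_f$ be the massless mode dual to the superpotential $f$, given in (7). No finite truncation about $AdS_5\times S^5$ retains $Y_f$, with or without an admixture of the massless axio-dilaton.*

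In section 2 we show that a retained scalar must have constant pointwise norm on $X$, and we reduce finite $\beta$ to $\beta=0$. Section 3 treats the sphere. There the β-mode passes the norm test, but it sources a scalar that fails it. Section 4 shows that on any toric $X$ that is not locally a sphere, the β-mode fails the test itself. One cubic coupling is computed in appendix A.

## 2. Closure of the Retained Modes

### 2.1 A Test for Locality

A source for a discarded mode is harmless if a local field redefinition removes it. We first need a way to show that no such redefinition exists.

Write the $AdS_5$ metric as $(d\zeta^2+dx\cdot dx)/\zeta^2$. The waves

$$
\varphi_j=\zeta^{\Delta_j}e^{ip_j\cdot x},\qquad p_j^2=0,\qquad j=1,2,
$$

solve the Klein-Gordon equation with $m_j^2=\Delta_j(\Delta_j-4)$. We take $P=p_1+p_2$ with $P^2\neq0$, and study the part of the second-order solution that is linear in each wave.

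A local bilinear is polynomial in the momenta, and dilatation covariance attaches one power of $\zeta$ to each momentum. A scalar bilinear is therefore $\varphi_1\varphi_2$ times a polynomial in $\zeta^2P^2$.

**Closure Lemma:** *Let $\chi(\zeta)e^{iP\cdot x}$ collect the amplitudes of all modes of a given spin and mass. Suppose that every local bilinear that can contribute to $\chi$ is $\zeta^\sigma$ times a polynomial in $\zeta^2$, and that*

$$
\left(\zeta^2\partial_\zeta^2-3\zeta\partial_\zeta-P^2\zeta^2-m^2\right)\chi=\lambda\,\zeta^\sigma \tag{3}
$$

*for some wavefunction $\lambda$. Then $\lambda\in V$.*

To prove this, apply a linear functional that vanishes on $V$. By locality it sends $\chi$ to $\zeta^\sigma p(\zeta^2)$ for some polynomial $p$. If $p$ is nonzero and has degree $N$, the term $-P^2\zeta^2$ produces the power $\zeta^{\sigma+2N+2}$, which nothing else in (3) can cancel. So $p=0$, and the functional vanishes on $\lambda$. This holds for every such functional, so $\lambda\in V$.

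### 2.2 Massive Gravitons

Write $\delta g_{mn}=\psi_{mn}/\zeta^2$ for the components along $x^m$. The traceless part of $\psi_{mn}$ transverse to $P$ is the spin-two amplitude. It is gauge invariant at linear order. It enters (1) as $-\Box_{10}\psi_{mn}/2\zeta^2$, where $\Box_{10}$ is the scalar wave operator of the vacuum. No other second-order field appears in this projection.

Let $\mathcal A$ be the span of the constants and the retained graviton wavefunctions. Take two retained wavefunctions $\mathcal Y_1,\mathcal Y_2$ and consider

$$
ds^2=\frac{d\zeta^2+2dx^+dx^-+H(dx^+)^2+e^{\psi}dx_1^2+e^{-\psi}dx_2^2}{\zeta^2}+ds_X^2,
$$

with first-order data

$$
H=\zeta^{\Delta_1}e^{ip_+x^+}\mathcal Y_1,\qquad \psi=\zeta^{\Delta_2}e^{ip_-x^-}\mathcal Y_2 .
$$

Both are linearized gravitons. For this metric,

$$
R^1{}_1-R^2{}_2=-(\Box_{10}-\zeta^2H\partial_-^2)\psi ,
$$

and the five-form drops out of this combination. The mixed second-order amplitude therefore obeys

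$$
\Box_{10}\psi^{(2)}=-p_-^2\,\zeta^2H\psi . \tag{4}
$$

Covariance under boosts in the $x^\pm$ plane requires two factors of $p_-$ to balance the polarization of $H$. Any local bilinear contributing to $\psi^{(2)}$ is thus $p_-^2\zeta^2H\psi$ times a polynomial in $\zeta^2p_+p_-$. Applying the closure lemma to each eigenspace of $\nabla^2$ gives $\mathcal Y_1\mathcal Y_2\in\mathcal A$.

So $\mathcal A$ is a finite-dimensional algebra of smooth functions. Each element satisfies a polynomial equation and hence takes finitely many values. Since $X$ is connected, $\mathcal A$ contains only constants.

### 2.3 The Norm of a Retained Scalar

Now excite one retained scalar with $\varphi=\varphi_1+\varphi_2$. For a two-form mode accompanied by $\tau=i+c\,\varphi$ with $c$ constant, the source can be read off from (1). For a metric scalar we use

$$
R_{\mu\nu}=R^{AdS}_{\mu\nu}-\nabla_\mu\nabla_\nu\log\sqrt{g_X}-\tfrac14\mathrm{tr}\left(g_X^{-1}\partial_\mu g_X\,g_X^{-1}\partial_\nu g_X\right).
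$$

Terms proportional to $g_{\mu\nu}$ or to the Hessian of a scalar have no spin-two part. In both cases we find

$$
\Box_{10}\psi_{mn}=-2\rho(y)\,\zeta^2\left[\partial_m\varphi\,\partial_n\varphi\right]_{\text{spin }2}, \tag{5}
$$

where

$$
\rho=\tfrac12|Y|^2+\tfrac12|c|^2\qquad\text{or}\qquad\rho=\tfrac14\,h\cdot h . \tag{6}
$$

Let $\tilde P=p_1-p_2$, which is orthogonal to $P$. The mixed term in the bracket of (5) is $\tfrac12\varphi_1\varphi_2$ times the traceless part of $\tilde P_m\tilde P_n$, and this is nonzero. It is also the only spin-two structure available to a local bilinear, so the lemma applies with $\sigma=\Delta_1+\Delta_2+2$. We conclude that $\rho\in\mathcal A$.

**Constant Norm Condition:** *In a finite truncation, $|Y|^2$ is constant for every retained two-form mode of the kind above. Likewise $h\cdot h'$ is constant for any two retained metric scalars of equal mass.*

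The second statement follows by applying (6) to $h$, $h'$ and $h+h'$.

### 2.4 Finite β

On $T^2$-invariant configurations, $\mathcal T_\beta$ gives the new metric, axio-dilaton and field strengths at each point as functions of the old fields at that point [3]. It is invertible, commutes with the AdS isometries, and maps solutions to solutions. It therefore identifies the $T^2$-neutral modes about the LM background with those about $AdS_5\times X$. It also identifies their second-order equations, up to local bilinear redefinitions.

Suppose a finite truncation exists about the LM background, and let $V_0$ be the subspace of neutral elements of $V$. We do not assume that $T^2$ preserves $V$. First-order data in $V_0$ produce only neutral sources. So the vector $\lambda$ in (3) is neutral, and it can be computed at $\beta=0$. The lemma places it in $V$, and hence in $V_0$.

Thus $V_0$ obeys all the closure conditions that hold at $\beta=0$. Every mode generated from a β-mode is neutral, so it is enough to prove the first theorem at $\beta=0$.

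## 3. The Five-Sphere

We use coordinates $z_i=\mu_ie^{i\phi_i}$ and the Killing forms $v_i=\mu_i^2d\phi_i$. The Reeb vector $\xi$ is dual to $\eta=\sum_iv_i$, and $d\eta=2J$. Define

$$
g_0=\mu_1^2\mu_2^2+\mu_2^2\mu_3^2+\mu_3^2\mu_1^2,\qquad \Pi=\mu_1^2\mu_2^2\mu_3^2 .
$$

The $\mu_i^2$ are uniformly distributed on a simplex, so

$$
\langle g_0\rangle=\tfrac14,\qquad\langle\Pi\rangle=\tfrac1{60},\qquad\Big\langle\sum\mu_i^4\Big\rangle=\tfrac12,\qquad\Big\langle\sum\mu_i^6\Big\rangle=\tfrac3{10}.
$$

### 3.1 First-Order Solution

The mode dual to a cubic superpotential $f$ comes from a three-form on $\mathbb C^3$ [14, 15]:

$$
T_f=d\left(\tfrac12\epsilon_{ijk}\,\partial_if\,d\bar z_j\wedge d\bar z_k\right),\qquad Y_f=\tfrac14\,\iota_{r\partial_r}T_f\,\big|_{S^5}. \tag{7}
$$

The form $T_f$ is closed and homogeneous of degree four, so $T_f=d(r^4Y_f)$. It is primitive and of type $(1,2)$, so it is an eigenform of the Hodge star. This gives $*dY_f=\pm4iY_f$, and we choose the complex structure so that the sign is positive. Note that $Y_f$ is invariant under $\xi$.

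On the sphere, $|T_f|^2=32|Y_f|^2=8\sum_{i,j}|\partial_i\partial_jf|^2$. Writing $f_{ijk}=\partial_i\partial_j\partial_kf$, we have

$$
|Y_f|^2=\tfrac14D_{kl}\,z_k\bar z_l,\qquad D_{kl}=f_{ijk}\bar f_{ijl}.
$$

The constant norm condition therefore excludes $f$ unless

$$
D_{kl}=\kappa\,\delta_{kl},\qquad\kappa>0. \tag{8}
$$

This is the condition for exact marginality at leading order [1, 14]. The true moduli survive this first test, and we assume (8) from now on.

For $f=z_1z_2z_3$, the identity $z_i\,d\bar z_i=\tfrac12d\mu_i^2-iv_i$ gives

$$
\mathrm{Re}\,Y_f=-w,\qquad w=v_1\wedge v_2+v_2\wedge v_3+v_3\wedge v_1 .
$$

The eigenvalue equation fixes the imaginary part. So $Y_f=-Y_\beta$, and $|Y_\beta|^2=\tfrac12$.

### 3.2 Second-Order Solution: The Internal Metric

Let $Q_{ab}=\mathrm{Re}\,Y_{ac}\bar Y_b{}^c$. Since $dY=4i*Y$,

$$
\mathrm{Re}\,(dY)_{acd}(d\bar Y)_b{}^{cd}=32\left(|Y|^2g_{ab}-Q_{ab}\right).
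$$

Inserting $G=d\varphi\wedge Y+\varphi\,dY$ into (1) gives the internal source

$$
\tfrac12\left[(\partial\varphi)^2-16\varphi^2\right]Q_{ab}+(\text{terms proportional to }g_{ab}).
$$

The second-order five-form contributes only to the trace. Let a subscript $\ell$ denote projection onto the TT harmonics of that degree. Then

$$
\left(-\Box+\ell(\ell+4)\right)\delta g_\ell=\left[(\partial\varphi)^2-16\varphi^2\right]Q_\ell . \tag{9}
$$

Set $\ell=2$ and $\chi=\delta g_2+\tfrac12\varphi^2Q_2$. Using $\Box\varphi=0$, this becomes

$$
(\Box-12)\chi=10\,\varphi^2Q_2 . \tag{10}
$$

Because $V$ may mix degenerate modes, we must check the other scalars with $m^2=12$. There are three kinds [2].

1. **The $\ell=6$ mode of the trace and five-form.** It is not sourced. The form $Y$ has $SO(6)$ highest weight $(2,1,\pm1)$, so its bilinears contain scalar harmonics only up to $\ell=4$.
2. **The two-form mode with $\nu=6$.** Its only possible source is the product of $Y$ with the $y$-independent axio-dilaton. That product lies in the $\mathbf{45}$ or $\overline{\mathbf{45}}$, which is the wrong representation.
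3. **The $\ell=2$ axio-dilaton mode.** Its source is $\xi$-invariant and lies in $\mathrm{Sym}^2\,\mathbf{10}=\mathbf{27}+\mathbf{28}$ of $SU(3)$. The $\xi$-invariant $\ell=2$ harmonics form an $\mathbf 8$, so the source vanishes.

The closure lemma now gives

$$
Q_2\in V. \tag{11}
$$

### 3.3 The Obstruction for the β-Deformation

The $\ell=2$ TT harmonics are the traceless Killing tensors, which form the $\mathbf{84}$ of $SO(6)$. Their $\xi$-invariant part is $\mathbf1+\mathbf8+\mathbf{27}$ under $SU(3)$. Two of them are

$$
E=\eta^2-\tfrac15g,\qquad h_\beta=\sum_iv_i^2-\tfrac38\eta^2-\tfrac18g .
$$

Using $v_i\cdot v_j=\mu_i^2\delta_{ij}$, their pointwise products are

$$
E\cdot E=\tfrac45,\qquad h_\beta\cdot E=\tfrac12-2g_0,\qquad h_\beta\cdot h_\beta=\tfrac5{16}-\tfrac12g_0 . \tag{12}
$$

The tensor $E$ is the singlet, which squashes the Hopf fiber. Under the group generated by the three phase rotations and cyclic permutations, the $\mathbf 8$ has no invariant and the $\mathbf{27}$ has exactly one. Since $\langle h_\beta\cdot E\rangle=0$, that invariant is $h_\beta$. For $Y_\beta$, the tensor $Q_2$ is therefore a combination of $E$ and $h_\beta$.

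To find it, let $e_i=\mu_id\phi_i$ and $n=(\mu_2\mu_3,\mu_3\mu_1,\mu_1\mu_2)$. Let $*_2$ be the Hodge star on the two-sphere $\sum\mu_i^2=1$. Then

$$
w=n_1\,e_2\wedge e_3+\text{cyclic},\qquad \tfrac14*dw=\pm\tfrac12\sum_i(*_2dn_i)\wedge e_i,
$$

$$
dn_i\cdot dn_j=(1-2\mu_i^2)\delta_{ij}+\mu_i\mu_j-4n_in_j .
$$

The components of $Q$ along the torus are

$$
Q(e_i,e_j)=g_0\delta_{ij}-n_in_j+\tfrac14dn_i\cdot dn_j .
$$

From these and $\mathrm{tr}\,Q=2|Y_\beta|^2$ we obtain

$$
\mathrm{tr}\,Q=1,\qquad Q(\xi,\xi)=2g_0-18\Pi,\qquad\sum_iQ(v_i,v_i)=\tfrac32g_0-6\Pi .
$$

The averages of these three functions are $1$, $\tfrac15$ and $\tfrac{11}{40}$. Hence $\langle Q\cdot E\rangle=0$ and $\langle Q\cdot h_\beta\rangle=\tfrac3{40}$. Dividing by $\langle h_\beta\cdot h_\beta\rangle=\tfrac3{16}$ gives

$$
Q_2=\tfrac25\,h_\beta . \tag{13}
$$

By (11), any truncation that retains a β-mode must retain $h_\beta$. By (12), the norm of $h_\beta$ is not constant. This proves the first theorem for $S^5$.

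### 3.4 General Superpotentials

For a general $f$ obeying (8), we continue the argument by one more step. Identify the $\mathbf{27}$ with the Hermitian operators $R_{ij}{}^{kl}$ on $\mathrm{Sym}^2\mathbb C^3$ whose partial trace vanishes.

**The first sourced mode.** The tensor $Q_2$ depends linearly and equivariantly on

$$
f\otimes\bar f\in\mathbf1+\mathbf8+\mathbf{27}+\mathbf{64}.
$$

Each representation occurs once, so one example fixes each coefficient. By (13), the singlet coefficient vanishes and the $\mathbf{27}$ coefficient does not. The $\mathbf 8$ component of $f\otimes\bar f$ is the traceless part of $D$, which is zero.

The $\mathbf{27}$ component is

$$
R_f=N-\tfrac\kappa2,\qquad N_{ij}{}^{kl}=f_{ijm}\bar f_{klm}.
$$

Indeed, the partial trace of $N$ is $\kappa$ and that of the identity is $2$. Equation (8) gives $N^2=\kappa N$, so

$$
R_f^2=\tfrac14\kappa^2 . \tag{14}
$$

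In particular $R_f\neq0$. Thus $V$ contains a nonzero metric scalar $h\in\mathbf{27}$ proportional to $R_f$.

**The second sourced mode.** Now excite $h$ at first order. It sources neither two-forms nor the axio-dilaton. Its highest weight is $(2,2,0)$, so it cannot source an $\ell=6$ harmonic. At $m^2=12$ it therefore sources only an $\ell=2$ metric scalar $h'$, which must lie in $V$. Appendix A shows that

$$
\langle h'\cdot E\rangle=\tfrac1{15}\langle h\cdot h\rangle . \tag{15}
$$

The tensor $h'$ is $\xi$-invariant. The only octet quadratic in $R_f$ is the traceless part of the partial trace of $R_f^2$, and this vanishes by (14). So

$$
h'=t\,E+h'_{27},\qquad t=\tfrac1{12}\langle h\cdot h\rangle\ne0 .
$$

**The contradiction.** Consider the $SU(3)$-invariant trilinear form on the $\mathbf{27}$,

$$
I(h_1,h_2,h_3)=\big\langle(h_1\cdot h_2)(h_3\cdot E)\big\rangle .
$$

Any such form is a combination of complete contractions. For operators with vanishing partial trace there are three:

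$$
\mathrm{tr}(R_1R_2R_3),\qquad\mathrm{tr}(R_2R_1R_3),\qquad(R_1)_{ij}{}^{kl}(R_2)_{km}{}^{in}(R_3)_{ln}{}^{jm}.
$$

The last is totally symmetric. Since $I$ is symmetric in its first two arguments, the two traces enter with equal coefficients. So $I$ is totally symmetric.

The constant norm condition says that $h\cdot h$ and $h\cdot h'$ are constant. The functions $h\cdot E$ and $h'_{27}\cdot E$ have zero average. Therefore

$$
I(h,h'_{27},h)=I(h,h,h'_{27})=0,
$$

and

$$
0=\big\langle(h\cdot h')(h\cdot E)\big\rangle=t\,\big\langle(h\cdot E)^2\big\rangle .
$$

The map $h\mapsto h\cdot E$ is equivariant, and it is nonzero by (12). It is therefore injective on the irreducible $\mathbf{27}$, and the right-hand side cannot vanish. This proves the second theorem.

## 4. Toric Sasaki-Einstein Manifolds

For other internal spaces the metric is generally not known. We can still evaluate the norm of $Y_\beta$ along the edges of the moment polygon, and this is enough.

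**Rigidity of the β-Mode:** *If $|Y_\beta|^2$ is constant on a smooth compact toric Sasaki-Einstein five-manifold $X$, then $X$ is a quotient of the round $S^5$.*

### 4.1 The Norm Along an Edge

We recall the standard toric data [16]. There are $d\geq3$ cyclically ordered three-manifolds $L_a\subset X$, and each meets its two neighbors in circles. Each $L_a$ is fixed by a Killing vector $v_a$ that rotates its normal plane with unit speed. The $v_a$ are distinct.

The charge of the holomorphic three-form under a generator $k$ of $T^3$ is the sum of the rotation rates of $k$ on the cone:

$$
q(k)=\eta(k)+\tfrac12\,J\cdot dk .
$$

Here $J\cdot J=2$. We have $q(v_a)=1$ and $q(\xi)=3$, and $T^2$ is generated by the kernel of $q$.

Fix $a$ and write $L=L_a$. A change of basis only rescales $w$, so we may take $k_1=\xi-3v_a$. Let $k_2=u$ be any independent generator of $T^2$. Then $\xi$ and $u$ generate the torus action on $L$, and $x=\eta(u)$ is a coordinate on its orbit interval $[x_-,x_+]$. From $\iota_ud\eta=-dx$ we have, on $L$,

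$$
ds_L^2=\eta^2+\frac{dx^2}{4\Theta}+\Theta\,d\theta^2,\qquad u=x\eta+\Theta\,d\theta,\qquad J_L=\tfrac12dx\wedge d\theta .
$$

The function $\Theta(x)$ is positive in the interior and vanishes at the endpoints.

Along $L$ we have $J=J_L+J_N$ and $dv_a=2J_N$, where $J_N$ is the area form of the normal plane. Invariance under $v_a$ removes the mixed components of $du$, and $q(u)=0$ fixes its normal component:

$$
du=dx\wedge\eta+2(x+\Theta')J_L-2(2x+\Theta')J_N .
$$

Using $dk_1=2J_L-4J_N$, we find along $L$

$$
w=\Theta\,\eta\wedge d\theta,\qquad dw=2\Theta'\,\eta\wedge(J_N-J_L)-4\Theta\,J_N\wedge d\theta .
$$

So $|w|^2=\Theta$ and $|dw|^2=8\Theta'^2+16\Theta$, which gives

$$
|Y_\beta|^2\,\big|_L=2\Theta+\tfrac12\Theta'^2 . \tag{16}
$$

### 4.2 Constraints on the Toric Diagram

Let $v_\pm$ be the neighboring generator that vanishes at $x_\pm$. On $L$ it is a multiple of $u-x_\pm\xi$. At the endpoint it rotates the plane of $J_L$ with unit speed. This requires $\Theta'(x_\pm)\ne0$ and fixes

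$$
v_\pm\big|_L=\frac{u-x_\pm\xi}{\Theta'(x_\pm)} . \tag{17}
$$

Suppose (16) is constant. Then $\Theta'(2+\Theta'')=0$. Since $\Theta'(x_-)\neq0$ and $\Theta''$ is continuous, $\Theta''=-2$ on the whole interval. Hence

$$
\Theta=(x_+-x)(x-x_-).
$$

Equation (17) now gives $v_++v_-=\xi$ on $L$. The generator $\xi-v_+-v_-$ vanishes on $L$, so it is a multiple of $v_a$. Its charge is $3-2=1$, and so

$$
v_{a-1}+v_a+v_{a+1}=\xi\qquad\text{for every }a .
$$

Subtracting consecutive equations gives $v_{a-1}=v_{a+2}$, so $d=3$. The cone is then $\mathbb C^3/\Gamma$ with $\Gamma\subset T^2$, and $\xi=v_1+v_2+v_3$ is the standard Reeb vector.

On a compact toric Sasaki manifold with a given transverse holomorphic structure, the Sasaki-Einstein metric is unique up to automorphisms [17]. Therefore $X$ is the round $S^5/\Gamma$, which proves the rigidity statement.

We can now finish the first theorem. If $X$ is not a quotient of the sphere, a β-mode violates the constant norm condition. If $X=S^5/\Gamma$, a finite truncation would pull back to one on $S^5$, which section 3.3 excludes. Section 2.4 extends both conclusions to every $\beta$.

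## 5. Remarks

### 5.1 Comparison with the Earlier Obstruction

Our calculation identifies the terms left uncancelled in [6]. Hold the internal metric at its LM value. By (9) at constant $\gamma$, this means $\delta g_2=-\tfrac43\gamma^2Q_2$. When $\gamma$ varies, the $\ell=2$ source left over in the Einstein equation is

$$
-\tfrac56(\partial\gamma)^2Q_2=-\tfrac13(\partial\gamma)^2h_\beta .
$$

Its off-diagonal $\phi_i\phi_j$ components are $\tfrac18(\partial\gamma)^2\mu_i^2\mu_j^2$, exactly the entries found there. Our value $\rho=\tfrac14$ also matches the coefficient of $\partial_\mu\gamma\partial_\nu\gamma$ in the spacetime block of [6].

One extra scalar with $m^2=12$ absorbs these off-diagonal entries, so they do not rule out a larger truncation by themselves. The decisive obstruction is the stress tensor of that scalar. By (12) and section 2.2, it forces the truncation to keep gravitons for every polynomial in $g_0$.

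As a further check, repeating section 3.2 for general $\nu$ gives a coupling proportional to $(\ell-2\nu+4)(\ell+2\nu)$. This vanishes for $\nu=3$, $\ell=2$, as the consistency of maximal supergravity requires. It also vanishes in the extremal case $\nu=\ell=4$.

### 5.2 Scope of the Theorems

Both finiteness and locality are needed. The full $T^2$-invariant sector is a consistent truncation containing $\beta$, but it has infinitely many fields, like the examples of [18]. Solutions with a varying $\beta$ are also not excluded. They cannot all come from a local ansatz for finitely many fields.

Two cases are not covered. When $b_2(X)>0$, we have not treated a mixture of $Y_\beta$ with a harmonic two-form. For the cubic Leigh-Strassler coupling, the second theorem applies to truncations that contain the $\mathcal N=4$ vacuum. It does not address a truncation defined only near a nonzero value of that coupling, where we have no analogue of $\mathcal T_\beta$.

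## Appendix A. Cubic Coupling of the Metric Scalars

Here we derive (15). Write the internal metric as $g=\bar g\,e^K$, with $\bar g$ round and $K$ traceless. The traceless internal Einstein equation is

$$
R^a{}_b[g]-\tfrac12\nabla^\mu\left(g^{-1}\nabla_\mu g\right)^a{}_b\ \propto\ \delta^a_b .
$$

Other second-order fields enter linearly and have no TT component.

Take $K=\varphi h+K^{(2)}$. To second order, $g^{-1}\nabla_\mu g=\nabla_\mu K$. The traceless Ricci tensor is minus the gradient of $S=\langle R[g]\rangle$ with respect to $K$. The commutator term in $g^{-1}\delta g$ does not contribute, because the first-order Ricci tensor is proportional to $h$. So the equation reads $\tfrac12\Box K=-\delta S/\delta K$.

With the volume form fixed and $\nabla$ the round connection,

$$
S=\left\langle4\,\bar g_{ab}g^{ab}+\tfrac14g^{cd}\nabla_cg^{ab}\nabla_dg_{ab}-\tfrac12g^{cd}\nabla_cg^{ab}\nabla_ag_{bd}\right\rangle .
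$$

On TT harmonics the quadratic term is $-\tfrac14\ell(\ell+4)\langle K\cdot K\rangle$. The cubic term is

$$
S_3=\left\langle-\tfrac23\mathrm{tr}K^3+\tfrac14K^{cd}\,\nabla_cK\cdot\nabla_dK-\tfrac12K^{cd}\nabla_cK^{ab}\nabla_aK_{bd}\right\rangle .
$$

For $\ell=2$, the Killing equation $\nabla_{(a}K_{bd)}=0$ reduces this to

$$
S_3=\left\langle-\tfrac23\mathrm{tr}K^3+\tfrac12K^{cd}\,\nabla_cK\cdot\nabla_dK\right\rangle .
$$

Let $h'$ be the gradient of $S_3$ at $h$ within the $\mathbf{84}$. The $\ell=2$ part of the field equation is then

$$
(\Box-12)K^{(2)}=-2\varphi^2h',
$$

which has the form required by the closure lemma. The component along $E$ is

$$
\langle h'\cdot E\rangle=\left\langle-2\,\mathrm{tr}(h^2E)+\tfrac12E^{cd}\,\nabla_ch\cdot\nabla_dh+h^{cd}\,\nabla_ch\cdot\nabla_dE\right\rangle . \tag{A.1}
$$

Suppose $h$ is $\xi$-invariant, and define

$$
a=\langle h\cdot h\rangle,\qquad b=\langle|\iota_\xi h|^2\rangle,\qquad c=\langle h^{ab}h^{cd}J_{ac}J_{bd}\rangle,
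$$

where $J_{ab}=\nabla_a\xi_b$. The three terms in (A.1) are evaluated as follows.

1. The first is $\tfrac25a-2b$.
2. The eigenvalue equation gives $\langle|\nabla h|^2\rangle=10a$. The condition $\mathcal L_\xi h=0$ gives $\langle|\nabla_\xi h|^2\rangle=2(a-b-c)$. So the second term is $-b-c$.
3. In the third, use $\nabla_dE_{ab}=J_{da}\xi_b+J_{db}\xi_a$ and integrate by parts. With $\nabla_cJ_{da}=g_{ca}\xi_d-g_{cd}\xi_a$, the result is $-2b-2c$.

Altogether,

$$
\langle h'\cdot E\rangle=\tfrac25a-5b-3c . \tag{A.2}
$$

As a check, take $h=E$, for which $(a,b,c)=(\tfrac45,\tfrac{16}{25},\tfrac4{25})$. Then (A.2) gives $-\tfrac{84}{25}$. The squashed sphere $K=tE$ has exact scalar curvature $24e^{t/5}-4e^{6t/5}$. Its cubic coefficient is $-\tfrac{28}{25}$, which is one third of (A.2), as it should be.

On the irreducible $\mathbf{27}$, the invariant quadratic form (A.2) is a multiple of $a$. We may therefore evaluate it on $h_\beta$, for which $a=\tfrac3{16}$. Since $\iota_\xi h_\beta=\sum\mu_i^2v_i-\tfrac12\eta$,

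$$
b=\Big\langle\sum\mu_i^6-\sum\mu_i^4+\tfrac14\Big\rangle=\tfrac1{20}.
$$

Since $J(v_i,v_j)=0$ and $\iota_\xi J=0$,

$$
c=\Big\langle-\tfrac14\Big(1-\sum\mu_i^4\Big)+\tfrac1{16}\Big\rangle=-\tfrac1{16}.
$$

Equation (A.2) then equals $\tfrac3{40}-\tfrac14+\tfrac3{16}=\tfrac1{80}=\tfrac a{15}$, which proves (15).
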